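\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[$C^{1,1}$ extensions of vector-valued jets]{The best constant in the Extension Theorem for vector-valued mappings of class $C^{1,1}$ on Hilbert spaces}
\author{Claude}
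\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Banach space. We prove that the best dimension-free constant in the $C^{1,1}$ Whitney extension theorem for $Y$-valued jets on subsets of $\R^n$ equals the projection constant of $Y^{**}$. Such a constant therefore exists exactly when $Y$ is an $\mathcal{L}_\infty$-space. If $Y$ is a dual space, the same number is the best constant on every infinite-dimensional Hilbert space; for complex-valued jets it is $4/\pi$. We also prove a dimension-free Kirszbraun theorem for $1$-jets between Hilbert spaces. Together with a counterexample, it shows that the best constant for Hilbert-valued $C^{1,\alpha}$ extensions on $\R^n$ is of order $n^{\alpha/2}$, up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction and main results}

All spaces below are real and nonzero. We write $\Hh$ for a Hilbert space and $Y$ for a Banach space. Hilbert norms, including that of $\R^n$, are denoted by $|\cdot|$. A $Y$-valued $1$-jet on a nonempty set $E\subset\Hh$ consists of two mappings $f:E\to Y$ and $G:E\to\mathcal{L}(\Hh,Y)$. An \emph{extension} of the jet is a $C^1$ mapping $F:\Hh\to Y$ with $F=f$ and $DF=G$ on $E$. For $a\in E$ and $0<\alpha\le1$, put $P_a(x)=f(a)+G(a)(x-a)$ and
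$$
\Gamma_\alpha(f,G):=(1+\alpha)\sup_{x\in\Hh}\ \sup_{a\ne b\in E}\frac{\|P_a(x)-P_b(x)\|}{|x-a|^{1+\alpha}+|x-b|^{1+\alpha}}.
$$
By Taylor's formula, every extension satisfies $[DF]_\alpha\ge\Gamma_\alpha(f,G)$, where $[\,\cdot\,]_\alpha$ is the H\"older seminorm and $[\,\cdot\,]_1=\Lip$. If $\Hh=\R^n$, the theorem of Whitney and Glaeser \cite{Whitney,Glaeser} gives an extension with $[DF]_\alpha\le c(n)\Gamma_\alpha(f,G)$. For real-valued jets the dimension plays no role, as was shown by Wells \cite{Wells} for $\alpha=1$; see \cite{AM2} for general moduli of continuity. The sharp statement is due to Le Gruyer \cite{LeGruyer}: \emph{every real-valued jet on a subset of $\Hh$ with $\Gamma_1(f,G)<\infty$ has an extension with $\Lip(DF)=\Gamma_1(f,G)$}. Azagra and Mudarra \cite{AM} obtained the corresponding sharp theorem for convex functions.

The proofs in \cite{LeGruyer,AM} are modelled on that of Kirszbraun's theorem \cite{Kirszbraun}, whose whole point is that the mappings are vector-valued. It is thus natural to ask for which targets $Y$ the theorem of Wells and Le Gruyer is true, and with which constant. The vector-valued $C^1$ theorems of \cite{JSSG,JZ} give no modulus of continuity for $DF$. The closest work is that of Johanis \cite{Johanis}, who showed that the theorem holds for injective targets, and fails on infinite-dimensional domains for targets with enough Euclidean structure, such as infinite-dimensional spaces of nontrivial type. As far as we know, the admissible targets had not been characterized, and the best constant was unknown even for $Y=\R^2$. On $\R^n$, constants growing polynomially with $n$ were obtained in \cite{Chang}, but we know of no determination of the exponent for Hilbert-valued jets. These three questions are the subject of this paper.

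\begin{definition}
We denote by $W_\alpha(\Hh,Y)\in[1,\infty]$ the infimum of the numbers $K$ such that every $Y$-valued jet $(f,G)$ on a subset of $\Hh$ with $\Gamma_\alpha(f,G)<\infty$ has an extension $F$ with $[DF]_\alpha\le K\,\Gamma_\alpha(f,G)$. We write $W=W_1$.
\end{definition}

\begin{remark}\label{basic}
Assume that $\Gamma_\alpha(f,G)\le1$, and let $d(x)=\dist(x,E)$.
\begin{enumerate}
\item For $a,b\in E$ we have $\|f(b)-P_a(b)\|\le|a-b|^{1+\alpha}$ and $\|G(a)-G(b)\|\le4|a-b|^\alpha$. Hence the jet extends by continuity to $\overline{E}$, and we may always take $E$ closed.
\item Let $E\subset\R^n$ be closed, and let $F:\R^n\to Y$ be equal to $f$ on $E$ and of class $C^1$ off $E$. Suppose that each $x\notin E$ has a nearest point $a\in E$ with
$$
\|F(x)-P_a(x)\|\le A\,d(x)^{1+\alpha},\qquad\|DF(x)-G(a)\|\le A\,d(x)^\alpha.
$$
Then $F$ is an extension of $(f,G)$, and $\|DF(x)-G(b)\|\le(A+8)|x-b|^\alpha$ for all $x\in\R^n$ and $b\in E$.
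\end{enumerate}
\end{remark}

\begin{proof}
For (1), evaluate $P_a-P_b$ at $b$ and at $b+|a-b|v$ with $|v|=1$, and use $2^{1+\alpha}+2\le4(1+\alpha)$. In (2) we have $d(x)\le|x-b|$ and $|a-b|\le2|x-b|$. Hence $\|F(x)-P_b(x)\|\le(A+2)|x-b|^{1+\alpha}$ for all $x$, so that $DF(b)=G(b)$. The last estimate now follows from (1), and it gives the continuity of $DF$ at the points of $E$.
\end{proof}

Composing with orthogonal projections, we see that $W_\alpha(\Hh,Y)$ does not increase when $\Hh$ is replaced with a closed subspace. The same holds for $Y$ if it is a Hilbert space.

The \emph{projection constant} $\lambda(Y)\in[1,\infty]$ is the infimum of the numbers $\mu$ such that every operator $T$ from a subspace of a Banach space into $Y$ extends to the whole space with norm at most $\mu\|T\|$. The space $Y$ is \emph{injective} if $\lambda(Y)<\infty$. Here is our main result.

\begin{thm}\label{main}
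For every Banach space $Y$,
$$
\sup_{n\in\N}W(\R^n,Y)=\lambda(Y^{**}).
$$
If $\Hh$ is infinite-dimensional, then $\lambda(Y^{**})\le W(\Hh,Y)\le\lambda(Y)$. If in addition $Y$ is a dual space, then $W(\Hh,Y)=\lambda(Y)$.
\end{thm}

By \cite{LR}, $Y^{**}$ is injective if and only if $Y$ is an $\mathcal{L}_\infty$-space. In qualitative terms we have the following.

\begin{thm}\label{qualitative}
The $C^{1,1}$ extension theorem for $Y$-valued jets on $\R^n$ holds with a constant independent of $n$ if and only if $Y$ is an $\mathcal{L}_\infty$-space. If $Y$ is not an $\mathcal{L}_\infty$-space, then in every infinite-dimensional Banach space $X$ there are a closed set $E$ and a mapping $f:E\to Y$ with $\|f(a)-f(b)\|\le\|a-b\|^2$ for all $a,b\in E$, such that the jet $(f,0)$ has no extension to $X$ with uniformly continuous derivative.
\end{thm}

In particular the theorem fails for $Y=\ell_1$ and $Y=L_1[0,1]$. Among the spaces that are complemented in their biduals, it holds on an infinite-dimensional $\Hh$ for the injective ones and for no others. Since the projection constants of Euclidean spaces are known \cite{Grunbaum,Rutovitz}, we also obtain explicit values.

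\begin{corollary}\label{euclid}
Let $\Hh$ be infinite-dimensional, and let $\sigma$ be the uniform probability measure on the unit sphere of $\R^m$. Then
$$
W(\Hh,\R^m)=m\int|u_1|\,d\sigma(u)\le\sqrt m.
$$
This number is $4/\pi$ for $m=2$, is $3/2$ for $m=3$, and is asymptotic to $\sqrt{2m/\pi}$.
\end{corollary}

Thus Kirszbraun's theorem has no $C^{1,1}$ analogue. Nevertheless it does have an analogue for jets, in which regularity is measured from the points of $E$. From now on $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{thm}\label{kirszbraun}
Let $\Hh$ and $Y$ be Hilbert spaces, and let $(f,G)$ be a $Y$-valued jet on $E\subset\Hh$ with $\Gamma_\alpha(f,G)\le1$. There exists $\Phi:\Hh\to Y$ such that $\Phi=f$ on $E$ and, for all $a\in E$ and $r>0$, the mapping $\Phi-P_a$ is $Cr^\alpha$-Lipschitz on the ball $B(a,r)$.
\end{thm}

Conversely, the existence of such a $\Phi$ clearly forces $\Gamma_\alpha(f,G)\le2C$. By smoothing $\Phi$ we obtain $C^{1,\alpha}$ extensions on $\R^n$, and Example \ref{example} shows that the resulting power of $n$ is the right one.

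\begin{thm}\label{growth}
Let $Y$ be a Hilbert space. Then $W_\alpha(\R^n,Y)\le Cn^{\alpha/2}$, and
$$
W_\alpha(\R^n,Y)\ge\frac{c\,n^{\alpha/2}}{(\log2n)^{1+\alpha/2}}\quad\text{if}\quad\dim Y\ge n.
$$
Moreover, $c\sqrt N(\log2N)^{-3/2}\le W(\R^n,\R^m)\le C\sqrt N$, where $N=\min\{n,m\}$.
\end{thm}

The proof of Theorem \ref{kirszbraun} resembles in outline those of \cite{LeGruyer,AM}. One writes the requirements on the unknown values as quadratic inequalities, keeps finitely many of them by weak compactness, and replaces these with a single convex combination, which the inner product allows one to compute. In those papers one point is added at a time. Here all the values are chosen together, and the coefficients of the convex combination define a reversible Markov chain, as in Ball's work \cite{Ball}. We estimate it with the forward and backward martingales used in \cite{NPSS}. The upper bounds in Theorem \ref{main} rest on Le Gruyer's theorem. For the lower bound we show that every Lipschitz extension problem on a finite graph can be written, with no loss in the constant, as a $C^{1,1}$ extension problem in some $\R^n$.

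Two points are not decided here: the logarithmic factor in Theorem \ref{growth}, and the finiteness of $W(\Hh,Y)$ for infinite-dimensional $\Hh$ and a general non-injective $\mathcal{L}_\infty$-space, for instance $Y=C[0,1]$.

\section{Proof of Theorems \ref{main} and \ref{qualitative}}

\subsection{Necessity}
By a \emph{graph datum} we mean a finite connected graph with at least one edge, with vertex set $V$ and path metric $\rho$, together with a nonempty set $A\subset V$ and a $1$-Lipschitz mapping $\varphi:A\to Y$. The next construction uses the $\Z_2$-homology cover of the graph, whose Hamming metric was exploited for a different purpose in \cite{AGS}.

\begin{proposition}\label{graph}
For every graph datum there are $n\in\N$, a set $E\subset\Z^n$ and a bounded mapping $f:E\to Y$ with the following properties.
\begin{enumerate}
\item $\|f(a)-f(b)\|\le|a-b|^2$ for all $a,b\in E$.
\item Suppose that $(f,0)$ has an extension $F$ to $\R^n$ such that $DF$ is uniformly continuous and
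\begin{equation}\label{trapezoid}
\Big\|F(x+e)-F(x)-\tfrac12\big(DF(x)+DF(x+e)\big)e\Big\|\le K
\end{equation}
for all $x\in\R^n$ and all unit vectors $e$. Then $\varphi$ has a $K$-Lipschitz extension from $V$ into $Y^{**}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the number of edges, and index the canonical basis $(e_{vw})$ of $\R^n$ by the edges. Let $\beta:\Z^n\to(\Z/2\Z)^V$ be the homomorphism with $\beta(e_{vw})=1_v+1_w$, where $1_v$ is the indicator of the vertex $v$. Fix $o\in V$ and set
$$
\Lambda_v=\{x\in\Z^n:\beta(x)=1_o+1_v\},\qquad v\in V.
$$
Summing the basis vectors along a path from $o$ to $v$ gives a point of $\Lambda_v$. So the sets $\Lambda_v$ are distinct cosets of $\ker\beta$, a subgroup which contains $2\Z^n$.

Let $x\in\Lambda_v$ and $y\in\Lambda_w$, with $v\ne w$. The edges at which $x-y$ has an odd coordinate form a subgraph whose vertices of odd degree are exactly $v$ and $w$. Each component of a finite graph has an even number of such vertices, so this subgraph contains a path from $v$ to $w$. Therefore
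$$
|x-y|^2\ge\rho(v,w).
$$
We define $E=\bigcup_{v\in A}\Lambda_v$ and $f=\varphi(v)$ on $\Lambda_v$. Then (1) holds.

Let $F$ be as in (2). Every point of $\R^n$ is within distance $\sqrt n$ of $E$, so $DF$ and $F$ are bounded. Fix a free ultrafilter on $\N$. For a bounded $g:\R^n\to Y$, let $m_v(g)\in Y^{**}$ be the weak$^*$ limit, as $R$ runs along the ultrafilter, of the average of $g$ over $\Lambda_v\cap[0,2R)^n$. This finite set has $\nu R^n$ points, with $\nu\ge1$ independent of $v$ and $R$.

If $e=e_{vw}$, then $\Lambda_v+e=\Lambda_v-e=\Lambda_w$. Translating the box by $\pm e$ changes only $O(R^{n-1})$ of its lattice points. Hence
$$
m_v\big(g(\cdot+e)\big)=m_v\big(g(\cdot-e)\big)=m_w(g).
$$
Put $\Psi(v)=m_v(F)$, so that $\Psi=\varphi$ on $A$, and put $p=\frac12(m_v(\partial_eF)+m_w(\partial_eF))$. Averaging \eqref{trapezoid} with $m_v$, first for $e$ and then for $-e$, we get
$$
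\|\Psi(w)-\Psi(v)-p\|\le K\qquad\text{and}\qquad\|\Psi(w)-\Psi(v)+p\|\le K.
$$
Thus $\|\Psi(w)-\Psi(v)\|\le K$ for all adjacent vertices $v,w$, which proves (2).
\end{proof}

To pass from Lipschitz mappings to operators we use the linearization argument of Lindenstrauss \cite{Lindenstrauss}, in the form given in \cite[Chapter 7]{BL}.

\begin{lemma}\label{linearize}
If for every graph datum the mapping $\varphi$ has a $K$-Lipschitz extension from $V$ into $Y^{**}$, then $\lambda(Y^{**})\le K$.
\end{lemma}

\begin{proof}
Embed $Y$ isometrically into $Z=\ell_\infty(I)$. Let $S\subset Z$ be a finite set containing $0$ and some other point, and let $N\in\N$. Join each two distinct points $z,z'\in S$ by a path with $\lceil N\|z-z'\|\rceil$ edges and new interior vertices. In the resulting graph,
$$
N\|z-z'\|\le\rho(z,z')\le N\|z-z'\|+1,\qquad z,z'\in S.
$$
Apply the hypothesis to $\varphi(y)=Ny$ on $A=S\cap Y$, and divide by $N$. This gives a mapping $\Psi:S\to Y^{**}$ which is the identity on $S\cap Y$ and satisfies $\|\Psi(z)-\Psi(z')\|\le K(\|z-z'\|+1/N)$. The product over $z\in Z$ of the balls of $Y^{**}$ of radius $K(\|z\|+1)$ is compact for the product of the weak$^*$ topologies. Letting $S$ and $N$ increase, we obtain a $K$-Lipschitz mapping $\Psi:Z\to Y^{**}$ which is the identity on $Y$.

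Choose invariant means $\mathcal{M}_Z$ and $\mathcal{M}_Y$ on the abelian groups $Z$ and $Y$, and let them act on bounded $Y^{**}$-valued functions in the weak$^*$ sense. Define
$$
Lz=\mathcal{M}_Z\Big(w\mapsto\mathcal{M}_Y\big(y\mapsto\Psi(w+y+z)-\Psi(w+y)\big)\Big).
$$
Then $\|Lz\|\le K\|z\|$, and $L$ is additive by the invariance of $\mathcal{M}_Z$. So $L$ is linear. For each $w$ the function $y\mapsto\Psi(w+y)-y$ is bounded on $Y$, and the invariance of $\mathcal{M}_Y$ gives $Lz=z$ for $z\in Y$.

The weak$^*$ continuous extension of $L$ to $Z^{**}$ has norm at most $K$ and is the identity on $Y^{**}\subset Z^{**}$. Since $Z^{**}$ is the dual of an $L_1$-space, $\lambda(Z^{**})=1$. It follows that $\lambda(Y^{**})\le K$.
\end{proof}

Now let $K>\sup_nW(\R^n,Y)$. Given a graph datum, take $E$ and $f$ from Proposition \ref{graph}. Since $|x-a|^2+|x-b|^2\ge\frac12|a-b|^2$, we have $\Gamma_1(f,0)\le4$. So there is an extension $F$ with $\Lip(DF)\le4K$. The vector in \eqref{trapezoid} equals
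\begin{equation}\label{integral}
\int_0^{1/2}\big(DF(x+te)-DF(x)\big)e\,dt+\int_{1/2}^1\big(DF(x+te)-DF(x+e)\big)e\,dt,
\end{equation}
and its norm is at most $\frac14\Lip(DF)\le K$. Proposition \ref{graph} and Lemma \ref{linearize} give $\lambda(Y^{**})\le K$. Therefore, for infinite-dimensional $\Hh$,
\begin{equation}\label{lower}
\lambda(Y^{**})\le\sup_nW(\R^n,Y)\le W(\Hh,Y).
\end{equation}

The same tools give the second assertion of Theorem \ref{qualitative}. If $\lambda(Y^{**})=\infty$, then by Lemma \ref{linearize} there is, for each $j\in\N$, a graph datum with no $j$-Lipschitz extension into $Y^{**}$. Let $E_j\subset\Z^{n_j}$ and $f_j$ be associated with it by Proposition \ref{graph}. Fix $x^*\in X^*$ of norm one. Dvoretzky's theorem provides linear mappings $T_j:\R^{n_j}\to\ker x^*$ with $|x|\le\|T_jx\|\le2|x|$. Choose inductively $x_j\in X$ such that
$$
|x^*(x_i-x_j)|^2\ge1+\sup\|f_i\|+\sup\|f_j\|\qquad\text{for }i\ne j.
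$$
Set $E=\bigcup_j(x_j+T_jE_j)$ and $f(x_j+T_ja)=f_j(a)$. Distinct points of $E$ are at distance at least $1$, so $E$ is closed, and $\|f(a)-f(b)\|\le\|a-b\|^2$ on $E$.

Suppose that $(f,0)$ has an extension $F$ with uniformly continuous derivative. Then $\omega=\sup\{\|DF(x)-DF(y)\|:\|x-y\|\le2\}$ is finite. By \eqref{integral}, the extension $F(x_j+T_j\,\cdot)$ of $(f_j,0)$ satisfies \eqref{trapezoid} with $K=2\omega$. For $j\ge2\omega$ this contradicts the choice of the $j$-th datum.

\subsection{Sufficiency}
The first step is the positive result for injective targets (see \cite{Johanis}). We include its proof because we need the exact constant.

\begin{lemma}\label{injective}
For all $\Hh$ and $Y$ we have $W(\Hh,Y)\le\lambda(Y)$.
\end{lemma}

\begin{proof}
Let $\Gamma_1(f,G)\le1$, and embed $Y$ isometrically into $\ell_\infty(I)$. By Le Gruyer's theorem, the $i$-th coordinate of the jet has an extension $F_i$ with $\Lip(DF_i)\le1$. The numbers $|F_i(x)|$ and $\|DF_i(x)\|$ are bounded in $i$ when $x\in E$, and hence for each $x\in\Hh$. Taylor's estimate is uniform in $i$, so $F=(F_i)_{i\in I}$ is an $\ell_\infty(I)$-valued extension with $\Lip(DF)\le1$. It remains to compose $F$ with a projection onto $Y$.
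\end{proof}

If $Y$ is a dual space, there is a projection of norm one from $Y^{**}$ onto $Y$, so $\lambda(Y)\le\lambda(Y^{**})$. In view of \eqref{lower}, all that is left to prove is $W(\R^n,Y)\le\lambda(Y^{**})$ for an arbitrary $Y$. Fix $\mu>\lambda(Y^{**})$ and a jet with $\Gamma_1(f,G)\le1$ on a closed set $E\subset\R^n$. We may assume that $0\in E$.

\begin{lemma}\label{finite}
The restriction of $(f,G)$ to any nonempty finite set $S\subset E$ has an extension $F:\R^n\to Y$ with $\Lip(DF)\le\mu$. In particular, $\Lip(G)\le\mu$.
\end{lemma}

\begin{proof}
The vectors $f(a)$ and the ranges of $G(a)$, for $a\in S$, lie in a finite-dimensional space $Y_0\subset Y$. Given $\varepsilon>0$, take a linear mapping $J:Y_0\to\ell_\infty^N$ with $\|y\|\le\|Jy\|\le(1+\varepsilon)\|y\|$. Extend $J^{-1}$ to an operator $T:\ell_\infty^N\to Y^{**}$ with $\|T\|\le(1+\varepsilon)\lambda(Y^{**})$. By the principle of local reflexivity \cite{LR}, there is an operator $U:T(\ell_\infty^N)\to Y$ of norm at most $1+\varepsilon$ which fixes the points of $T(\ell_\infty^N)\cap Y$. So $UTJ$ is the identity on $Y_0$. Extend $(Jf,JG)$ from $S$ coordinatewise, as in Lemma \ref{injective}, and compose with $UT$. This gives $\Lip(DF)\le(1+\varepsilon)^3\lambda(Y^{**})$, which is less than $\mu$ for small $\varepsilon$.
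\end{proof}

We will patch these extensions with a slowly varying partition of unity, a device used by Fefferman \cite{Fefferman}. Write $\Omega=\R^n\setminus E$ and $d=\dist(\cdot,E)$.

\begin{claim}
For every $\varepsilon\in(0,1)$ there is a locally finite smooth partition of unity $(\theta_i)$ on $\Omega$, with $\theta_i\ge0$ compactly supported in $\Omega$, such that
$$
\sum_i\|D^k\theta_i\|\le\varepsilon\,d^{-k},\qquad k=1,2.
$$
\end{claim}

\begin{proof}
By \cite[Chapter VI, Theorem 2]{Stein} there is $\widetilde d\in C^\infty(\Omega)$ with $C_n^{-1}d\le\widetilde d\le C_nd$ and $\|D^k\widetilde d\|\le C_nd^{1-k}$ for $k=1,2$, where $C_n$ depends only on $n$. Put $h(x)=\log(1+|x|^2)-\log\widetilde d(x)$. Because $d(x)\le|x|$, the sublevel sets of $h$ are compact subsets of $\Omega$, and $d^k\|D^kh\|$ is bounded for $k=1,2$. Take a nonnegative $\vartheta\in C_c^\infty(\R)$ with $\sum_{i\in\Z}\vartheta(t-i)=1$ for all $t$. The functions $\theta_i=\vartheta(\delta h-i)$ have the required properties if $\delta>0$ is small enough.
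\end{proof}

Here and in the next section we write
$$
\lip(g,x)=\limsup_{y\to x}\frac{\|g(y)-g(x)\|}{|y-x|}.
$$
If $\lip(g,x)\le K$ at every point of a convex set, then $g$ is $K$-Lipschitz on that set.

By compactness there are nonempty finite sets $S_i\subset E$ with $\dist(x,S_i)\le2d(x)$ for all $x\in\supp\theta_i$. Let $F_i$ be the extension from $S_i$ given by Lemma \ref{finite}. Define $F=f$ on $E$ and $F=\sum_i\theta_iF_i$ on $\Omega$.

Fix $x\in\Omega$ and a nearest point $a\in E$, and put $R_i=F_i-P_a$. If $x\in\supp\theta_i$, compare $F_i$ and $P_a$ with $P_b$, where $b\in S_i$ and $|x-b|\le2d(x)$. This gives
$$
\|R_i(x)\|\le5\mu\,d(x)^2,\qquad\|DR_i(x)\|\le14\mu\,d(x).
$$
On $\Omega$ we have
$$
F-P_a=\sum_i\theta_iR_i,\qquad DF-G(a)=\sum_i\big(\theta_iDR_i+R_i\otimes D\theta_i\big).
$$
Hence Remark \ref{basic}(2) applies with $A=19\mu$, and $F$ is an extension of $(f,G)$. The second formula also shows that
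$$
\lip(DF,x)\le\mu+2\cdot14\mu\varepsilon+5\mu\varepsilon=\mu(1+33\varepsilon)=:\mu'.
$$
Thus $DF$ is $\mu'$-Lipschitz on every segment contained in $\Omega$. If a segment $[x,y]$ meets $E$, let $a$ and $b$ be its first and last points in $E$. Since $DF$ is continuous and $\Lip(G)\le\mu$,
$$
\|DF(x)-DF(y)\|\le\mu'|x-a|+\mu|a-b|+\mu'|b-y|\le\mu'|x-y|.
$$
So $\Lip(DF)\le\mu'$, and $\mu'$ can be taken arbitrarily close to $\lambda(Y^{**})$. This proves Theorem \ref{main}, and with it the first assertion of Theorem \ref{qualitative}.

\section{Proof of Theorems \ref{kirszbraun} and \ref{growth}}

In this section $Y$ is a Hilbert space.

\subsection{A Kirszbraun theorem for jets}
Most of the work lies in the following statement, which concerns a single scale.

\begin{proposition}\label{onescale}
Let $U\subset\Hh$ and $u:U\to Y$, and for $x\in U$ let $L_x\in\mathcal{L}(\Hh,Y)$. Assume that, for all $x,y\in U$,
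\begin{equation}\label{coarse}
\|L_x-L_y\|\le1+|x-y|,\qquad|u(y)-u(x)-L_x(y-x)|\le1+|x-y|^2.
\end{equation}
Then there exists $\Phi:U\to Y$ such that $|\Phi-u|\le70$ and
$$
|\Phi(y)-\Phi(x)-L_x(y-x)|\le71|x-y|\qquad\text{whenever }|x-y|\le1.
$$
\end{proposition}

We look for $\Phi$ in the form $u-\psi$. Put
$$
\eta(x,y)=u(y)-u(x)-\tfrac12(L_x+L_y)(y-x),
$$
and note that $\eta(y,x)=-\eta(x,y)$. For $x\in U$, and for pairs $x,y\in U$ with $0<|x-y|\le1$, consider the convex functions of $\psi:U\to Y$ given by
$$
Q_x(\psi)=|\psi(x)|^2,\qquad Q_{x,y}(\psi)=\frac{|\psi(y)-\psi(x)-\eta(x,y)|^2}{|x-y|^2}.
$$
Since $\frac12\|L_x-L_y\|\le1$ for these pairs, it is enough to find a $\psi$ at which all these functions are at most $70^2$. The conditions $Q_x\le70^2$ define a product of weakly compact balls, and each condition $Q_{x,y}\le70^2$ defines a closed subset of that product. So we can suppose that $U$ is finite.

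The next standard lemma plays a role like that of Kirszbraun's lemma on intersections of balls in the argument of \cite{LeGruyer,AM}.

\begin{lemma}\label{minimax}
Let $Q_1,\dots,Q_N$ be real convex functions on a vector space, and let $K\in\R$. If every convex combination of the $Q_i$ takes a value less than $K$, then there is a point at which $Q_i\le K$ for all $i$.
\end{lemma}

\begin{proof}
The set $\mathcal{D}$ of those $t\in\R^N$ for which some $\psi$ satisfies $Q_i(\psi)\le t_i$ for all $i$ is convex. If $(K,\dots,K)\notin\mathcal{D}$, there is $\xi\ne0$ with $\sum_i\xi_it_i\ge K\sum_i\xi_i$ on $\mathcal{D}$. As $\mathcal{D}$ is stable under increasing coordinates, every $\xi_i$ is nonnegative. Normalizing $\xi$, we contradict the hypothesis.
\end{proof}

Accordingly, fix nonnegative coefficients $\xi_x$ and $\xi_{x,y}$ with total sum $1$, where $\xi_{x,y}=0$ unless $0<|x-y|\le1$. Since $Q_{x,y}=Q_{y,x}$, we may take $\xi_{x,y}=\xi_{y,x}$. Define
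$$
p(x)=\frac12\Big(\xi_x+\sum_y\xi_{x,y}+\frac1{\#U}\Big),\qquad\pi(x,y)=\frac{\xi_{x,y}}{2T\,p(x)\,|x-y|^2}\quad(y\ne x).
$$
Here $T\ge1$ is so large that $\pi(x,x):=1-\sum_{y\ne x}\pi(x,y)\ge0$ for all $x$. Then $p$ is a positive probability vector and $p(x)\pi(x,y)$ is symmetric. Hence the Markov chain $X_0,X_1,\dots$ with initial law $p$ and transition matrix $\pi$ is stationary and reversible. Moreover,
\begin{equation}\label{steps}
|X_{i+1}-X_i|\le1,\qquad\Ex\big(|X_{i+1}-X_i|^2\,\big|\,X_0,\dots,X_i\big)\le1/T.
\end{equation}

Let $\tau$ be independent of the chain, with $\mathbb{P}(\tau=t)=(1-q)q^t$ for $t=0,1,\dots$, where $q=T/(T+1)$. We set
$$
S_t=\sum_{i=0}^{t-1}\eta(X_i,X_{i+1}),\qquad\psi(x)=-\Ex(S_\tau\mid X_0=x).
$$

\begin{lemma}\label{identity}
For this $\psi$ we have
$$
\sum_x\xi_xQ_x(\psi)+\sum_{x,y}\xi_{x,y}Q_{x,y}(\psi)\le2\,\Ex|S_\tau|^2.
$$
\end{lemma}

\begin{proof}
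Write $\eta_0=\eta(X_0,X_1)$ and $R=\psi(X_1)-\psi(X_0)-\eta_0$. Both vectors change sign when $X_0$ and $X_1$ are interchanged, and the interchange preserves the law of $(X_0,X_1)$.

Conditioning on the first step gives $\psi(x)=q\,\Ex(\psi(X_1)-\eta_0\mid X_0=x)$. Since $q/(1-q)=T$, this says that $\psi(X_0)=T\,\Ex(R\mid X_0)$. Therefore
\begin{align*}
2\,\Ex|\psi(X_0)|^2&=2T\,\Ex\langle R,\psi(X_0)\rangle=-T\,\Ex\langle R,\psi(X_1)-\psi(X_0)\rangle\\
&=-T\,\Ex|R|^2-T\,\Ex\langle R,\eta_0\rangle.
\end{align*}
The same conditioning, together with stationarity, gives
$$
\Ex|S_\tau|^2=q\big(\Ex|\eta_0|^2-2\,\Ex\langle\eta_0,\psi(X_1)\rangle+\Ex|S_\tau|^2\big).
$$
As $2\,\Ex\langle\eta_0,\psi(X_1)\rangle=\Ex\langle\eta_0,\psi(X_1)-\psi(X_0)\rangle$, we obtain $\Ex|S_\tau|^2=-T\,\Ex\langle R,\eta_0\rangle$. Consequently
$$
2\,\Ex|\psi(X_0)|^2+T\,\Ex|R|^2=\Ex|S_\tau|^2.
$$
By the definitions of $p$ and $\pi$, the first sum in the statement is at most $2\,\Ex|\psi(X_0)|^2$, and the second equals $2T\,\Ex|R|^2$.
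\end{proof}

\begin{lemma}\label{moments}
For every $t\ge0$ we have $\Ex|S_t|^2\le400\,(1+t/T)^2$.
\end{lemma}

\begin{proof}
Put $\kappa=1+t/T$, and let $\|\cdot\|_2$ and $\|\cdot\|_4$ denote the $L_2$ and $L_4$ norms of random vectors or operators. Write $L_i=L_{X_i}$ and $b_i=\sum_y\pi(X_i,y)(y-X_i)$, so that $|b_i|\le1$. For $0\le i<t$ define
$$
\delta_i=X_{i+1}-X_i-b_i,\qquad\delta_i^*=X_i-X_{i+1}-b_{i+1},
$$
and let $M_j=\sum_{i<j}\delta_i$ and $M^*_j=\sum_{i<j}\delta_i^*$. Reversing the order of $X_0,\dots,X_t$ preserves their joint law and turns $\delta_i$ into $\delta^*_{t-1-i}$.

By \eqref{steps}, the $\delta_i$ are martingale differences with $|\delta_i|\le2$ and conditional second moments at most $1/T$. Thus $\Ex|M_i|^2\le i/T$. From the inequality
$$
|v+w|^4\le|v|^4+4|v|^2\langle v,w\rangle+8|v|^2|w|^2+3|w|^4
$$
we deduce that $\Ex|M_t|^4\le\sum_{i<t}(8i/T^2+12/T)\le16\kappa^2$. So $\|M_t^*\|_4=\|M_t\|_4\le2\sqrt\kappa$.

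In the following two identities the terms containing $b_i$ telescope:
\begin{align}
2(X_t-X_0)&=M_t-M_t^*+b_0-b_t,\label{first}\\
\sum_{i<t}(L_i+L_{i+1})(X_{i+1}-X_i)&=\sum_{i<t}L_i\delta_i-\sum_{i<t}L_{i+1}\delta_i^*+L_0b_0-L_tb_t.\label{second}
\end{align}
By \eqref{first}, $\|X_t-X_0\|_4\le3\sqrt\kappa$, and the same argument gives this bound at all earlier times. Hence \eqref{coarse} yields
$$
\|L_i-L_0\|_4\le4\sqrt\kappa\quad(i\le t),\qquad\|u(X_t)-u(X_0)-L_0(X_t-X_0)\|_2\le10\kappa.
$$
Applying $L_0$ to \eqref{first} and subtracting the result from \eqref{second}, we find
$$
S_t=\big(u(X_t)-u(X_0)-L_0(X_t-X_0)\big)-\tfrac12\big(I-I^*-(L_t-L_0)(M_t^*+b_t)\big),
$$
where
$$
I=\sum_{i<t}(L_i-L_0)\delta_i,\qquad I^*=\sum_{i<t}(L_{i+1}-L_t)\delta_i^*.
$$
The summands of $I$ are martingale differences in the Hilbert space $Y$. Therefore
$$
\Ex|I|^2\le\frac1T\sum_{i<t}\Ex\|L_i-L_0\|^2\le16\kappa^2.
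$$
Time reversal turns $I$ into $I^*$, so $\|I^*\|_2=\|I\|_2\le4\kappa$. By H\"older's inequality, $\|(L_t-L_0)(M_t^*+b_t)\|_2\le4\sqrt\kappa\cdot3\sqrt\kappa$. Altogether, $\|S_t\|_2\le10\kappa+\frac12(4+4+12)\kappa=20\kappa$.
\end{proof}

Since $\Ex\tau=T$ and $\Ex\tau^2=2T^2+T$, we have $\Ex(1+\tau/T)^2\le6$. By Lemmas \ref{identity} and \ref{moments}, our convex combination takes a value not exceeding $4800<70^2$. Lemma \ref{minimax} now gives Proposition \ref{onescale}.

\begin{proof}[Proof of Theorem \ref{kirszbraun}]
Assume that $E$ is closed, and let $d=\dist(\cdot,E)$. For each $x\in\Hh$ choose $a(x)\in E$ with $|x-a(x)|\le2d(x)$, and put $u(x)=P_{a(x)}(x)$ and $L_x=G(a(x))$. With $\Delta=d(x)+d(y)+|x-y|$, the hypothesis and Remark \ref{basic}(1) give
\begin{equation}\label{rough}
\|L_x-L_y\|\le8\Delta^\alpha,\qquad|u(y)-u(x)-L_x(y-x)|\le8\Delta^{1+\alpha}.
\end{equation}
Let $j\in\Z$, $r=2^j$ and $U_j=\{d<4r\}$. By \eqref{rough}, the mappings $x\mapsto r^{-1-\alpha}u(rx)/520$ and $x\mapsto r^{-\alpha}L_{rx}/520$ satisfy \eqref{coarse} on $r^{-1}U_j$. So Proposition \ref{onescale} provides $\Phi_j:U_j\to Y$ with
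$$
|\Phi_j(x)-u(x)|\le Cr^{1+\alpha},\qquad\lip(\Phi_j-P_{a(x)},x)\le Cr^\alpha,\qquad x\in U_j.
$$
Define $\Phi=f$ on $E$, and off $E$ define
$$
\Phi=\sum_j\theta_j\Phi_j,\qquad\theta_j=\max\{0,\,1-|\log_2d-j|\}.
$$
The $\theta_j$ add up to $1$, and $\lip(\theta_j,x)\le2/d(x)$. Near a point $x\notin E$ only the indices with $d(x)/2\le2^j\le2d(x)$ contribute. Writing $\Phi-P_{a(x)}=\sum_j\theta_j(\Phi_j-P_{a(x)})$, we get
\begin{equation}\label{pointwise}
|\Phi(x)-u(x)|\le Cd(x)^{1+\alpha},\qquad\lip(\Phi-P_{a(x)},x)\le Cd(x)^\alpha.
\end{equation}
If $x\in E$, the first of these bounds and \eqref{rough} imply $|\Phi(y)-P_x(y)|\le C|x-y|^{1+\alpha}$ for all $y$. Hence \eqref{pointwise} holds on $E$ too. Finally, for $a\in E$ and $x\in\Hh$,
$$
\lip(\Phi-P_a,x)\le Cd(x)^\alpha+\|L_x-L_a\|\le C|x-a|^\alpha.
$$
Since balls are convex, the theorem follows.
\end{proof}

\subsection{Dependence on the dimension}
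We first prove that $W_\alpha(\R^n,Y)\le Cn^{\alpha/2}$. Let $\mathcal{A}_rg(x)$ be the average of $g$ over $B(x,r)\subset\R^n$. The operator $\mathcal{A}_r$ fixes affine mappings. If $\omega_n$ is the volume of the unit ball, the symmetric difference of $B(x,r)$ and $B(y,r)$ has volume at most $2\omega_{n-1}r^{n-1}|x-y|$, and $\omega_{n-1}\le\sqrt n\,\omega_n$. A locally Lipschitz mapping $g$ with values in a Hilbert space is differentiable almost everywhere, and $D\mathcal{A}_rg=\mathcal{A}_rDg$. Hence, if $g$ is $K$-Lipschitz on $B(x,r)\cup B(y,r)$, then
\begin{equation}\label{average}
\|D\mathcal{A}_rg(x)\|\le K,\qquad\|D\mathcal{A}_rg(x)-D\mathcal{A}_rg(y)\|\le\frac{2K\sqrt n}{r}\,|x-y|.
\end{equation}

Let $E\subset\R^n$ be closed, let $\Gamma_\alpha(f,G)\le1$, and take $\Phi$ from Theorem \ref{kirszbraun}. For $j\in\Z$ and $r=2^j$ put
$$
\chi_j=\mathcal{A}_{r/4}\big(\min\{1,\max\{0,\,d/r-1\}\}\big),\qquad\zeta_j=\chi_j-\chi_{j+1}.
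$$
Then $\sum_j\zeta_j=1$ off $E$, and $\zeta_j$ is supported in $\{3r/4\le d\le9r/2\}$. By \eqref{average},
$$
|\zeta_j|\le1,\qquad\|D\zeta_j\|\le C/r,\qquad\Lip(D\zeta_j)\le C\sqrt n/r^2.
$$
Define $F=f$ on $E$ and $F=\sum_j\zeta_j\,\mathcal{A}_{2^j}\Phi$ off $E$.

Fix $x\notin E$ and a nearest point $a\in E$. On the ball $B=B(x,d(x)/2)$ we have
$$
F-P_a=\sum_j\zeta_j\,\mathcal{A}_{2^j}(\Phi-P_a),
$$
and only the indices with $d(x)/9\le2^j\le2d(x)$ contribute. The balls over which we average lie in $B(a,4d(x))$. There $\Phi-P_a$ is $Cd(x)^\alpha$-Lipschitz and bounded by $Cd(x)^{1+\alpha}$. The product rule and \eqref{average} show that, on $B$,
\begin{gather*}
|F-P_a|\le Cd(x)^{1+\alpha},\qquad\|DF-G(a)\|\le Cd(x)^\alpha,\\
\Lip(DF|_B)\le C\sqrt n\,d(x)^{\alpha-1}.
\end{gather*}
By Remark \ref{basic}(2), $F$ is an extension of the jet. If $|x-y|<d(x)/2$, then
$$
\|DF(x)-DF(y)\|\le Cd(x)^\alpha\min\Big\{1,\frac{\sqrt n\,|x-y|}{d(x)}\Big\}\le Cn^{\alpha/2}|x-y|^\alpha.
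$$
For any other pair $x,y\in\R^n$, a point of $E$ nearest to $x$ is within $3|x-y|$ of both $x$ and $y$. Remark \ref{basic}(2) then gives $\|DF(x)-DF(y)\|\le C|x-y|^\alpha$. This proves the upper bound.

For the lower bound, the covers in Proposition \ref{graph} use too many dimensions. We replace them with a periodic version of Assouad's embedding of the snowflaked interval \cite{Assouad}. The obstruction will come from a Euclidean subspace of $\ell_1^{2k}$, as in \cite{JL}.

\begin{example}\label{example}
Let $k\in\N$, $J=\lceil\log_2k\rceil+5$ and $n=2k(J+1)$. There exist a set $E\subset\R^n$ and a mapping $f$ from $E$ into a $k$-dimensional Euclidean space such that
\begin{itemize}
\item[(i)] $\Gamma_\alpha(f,0)\le Ck^{-\alpha/2}$, and
\item[(ii)] every extension $F$ of $(f,0)$ satisfies $[DF]_\alpha>\frac{1}{4(J+1)}$.
\end{itemize}
\end{example}

\begin{proof}
Put $s=1+\alpha$ and $q=2/s\in[1,2)$. In this proof $\|\cdot\|_q$ is the $\ell_q$ norm of $\R^{2k}$. By Kashin's theorem \cite{Kashin}, there is a $k$-dimensional subspace $Y_k\subset\R^{2k}$ on which $\|z\|_1\ge c\sqrt k\,|z|$. H\"older's inequality then gives
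\begin{equation}\label{kashin}
\|z\|_q\ge(2k)^{1/q-1}\|z\|_1\ge c\,k^{\alpha/2}|z|,\qquad z\in Y_k.
\end{equation}
Index the coordinates of $\R^n$ by the pairs $(i,j)$ with $1\le i\le2k$ and $0\le j\le J$. Define a lattice $\Lambda\subset\R^n$ and a linear mapping $\gamma:\R^{2k}\to\R^n$ by
$$
\Lambda=\{x:x_{i,j}\in2^{-j}\Z\text{ for all }i,j\},\qquad\gamma(z)_{i,j}=2^{j\alpha}z_i.
$$

\begin{claim}\label{clock}
If $|z|\le1/2$, then $\|z\|_q^q\le9\dist(\gamma(z),\Lambda)^2+2k\,4^{-J}$.
\end{claim}

Indeed, fix $i$, write $t=|z_i|$, and let $j$ be the largest index in $\{0,\dots,J\}$ with $t\le2^{-js}/2$. If $j=J$, then $t^q\le4^{-J}$. If $j<J$, then $t>2^{-js}/8$. Since $2^{j\alpha}t\le2^{-j}/2$, in this case
$$
\dist(2^{j\alpha}z_i,2^{-j}\Z)=2^{j\alpha}t\ge(8t)^{-\alpha/s}\,t\ge t^{1/s}/3.
$$
Squaring and summing over $i$ proves the Claim.

Let $\varepsilon=1/(16\sqrt k)$. Let $B$ be the closed ball of $Y_k$ with center $0$ and radius $1/4$, and let $A$ be a maximal $\varepsilon$-separated subset of $B$. If $z=a-b$ for distinct $a,b\in A$, then $\|z\|_q^q\ge|z|^q\ge\varepsilon^2$. On the other hand $2k\,4^{-J}\le\varepsilon^2/2$, because $2^J\ge32k$. By Claim \ref{clock} and \eqref{kashin},
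$$
\dist(\gamma(a)+\Lambda,\gamma(b)+\Lambda)^s\ge\|a-b\|_q/18\ge c\,k^{\alpha/2}|a-b|.
$$
We may therefore define $E=\bigcup_{a\in A}(\gamma(a)+\Lambda)$, and $f:E\to Y_k$ by $f=a$ on $\gamma(a)+\Lambda$. Property (i) follows from the last inequality, since $|x-v|^s+|x-w|^s\ge\frac12|v-w|^s$ for all $x,v,w\in\R^n$.

Suppose that (ii) fails for an extension $F$, and write $M=[DF]_\alpha\le1/(4(J+1))$. Both $F$ and $DF$ are bounded, because every point lies within a fixed distance of $E$. The averages of the translates of $F$ by the points of $\Lambda\cap[0,R)^n$, $R\in\N$, are again extensions whose derivatives have seminorm at most $M$. By the Arzel\`a--Ascoli theorem, a subsequence of them converges locally in $C^1$, and the limit is $\Lambda$-periodic. So we may assume that $F$ is $\Lambda$-periodic.

Then $\partial F/\partial x_{i,j}$ has mean zero on each segment of length $2^{-j}$ parallel to the $(i,j)$-th axis. It follows that $|\partial F/\partial x_{i,j}|\le M2^{-j\alpha}$ everywhere. The $C^1$ mapping $\Psi=F\circ\gamma:\R^{2k}\to Y_k$ thus satisfies
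$$
\Big|\frac{\partial\Psi}{\partial z_i}\Big|\le\sum_{j=0}^J2^{j\alpha}M2^{-j\alpha}\le\frac14,\qquad1\le i\le2k.
$$
So the Hilbert--Schmidt norm of $D\Psi$ is at most $\sqrt{2k}/4$. By the Cauchy--Schwarz inequality, the vector field $\Psi|_{Y_k}$ on $Y_k$ has divergence at most $\sqrt k\cdot\sqrt{2k}/4<k/2$.

However, $\Psi$ is $\sqrt k$-Lipschitz and fixes the points of $A$. Hence $|\Psi(z)-z|\le(\sqrt k+1)\varepsilon\le1/8$ on $B$, and the outward normal component of $\Psi$ on $\partial B$ is at least $1/8$. The area of $\partial B$ is $4k$ times the volume of $B$. By the divergence theorem, the mean divergence of $\Psi|_{Y_k}$ on $B$ is at least $k/2$. This contradiction proves (ii).
\end{proof}

To conclude, let $\dim Y\ge n$ and take $k=\lfloor n/(2\log_2n+14)\rfloor$. If $k=0$, then $n$ is bounded by an absolute constant, and the lower bound in Theorem \ref{growth} follows from $W_\alpha\ge1$. Otherwise $2k(J+1)\le n$, and Example \ref{example} gives
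$$
W_\alpha(\R^n,Y)\ge\frac{c\,k^{\alpha/2}}{J+1}\ge\frac{c\,n^{\alpha/2}}{(\log2n)^{1+\alpha/2}}.
$$
The last assertion of Theorem \ref{growth} follows from the two bounds just proved, from $W(\R^n,\R^m)\ge W(\R^N,\R^N)$, and from Corollary \ref{euclid}.

\end{document}
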